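\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1. }{\boldmath\bfseries #2}\medskip}

\title{Complete sets of CP-odd invariants for two, three and more Higgs doublets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Two-Higgs-Doublet model, bosonic CP conservation is known to be equivalent to the vanishing of three invariants built from masses and couplings. We show that two fixed invariants suffice, and that one does not. We then construct a complete set of CP-odd invariants, in terms of masses and couplings, for the most general model with three doublets. It covers all mass degeneracies and CP symmetries of any order. A second complete set decides explicit CP conservation in that model, so that spontaneous violation is also characterized. Although the three-doublet model has 16 phases, the smallest complete set has between 22 and 40 members. For any number $N$ of doublets we obtain a complete set whenever the charged or the neutral spectrum is non-degenerate, and show that CP violation can be invisible to all invariants of order below $2^N-1$.
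\end{abstract}

\section{Introduction}

Additional Higgs doublets bring new sources of CP violation. Since the doublets may be mixed at will, a complex parameter does not by itself signal such a source, and one turns to CP-odd basis invariants. A single non-zero invariant proves that CP is violated. It is harder to find a \emph{complete} set, that is, finitely many polynomial CP-odd invariants whose vanishing guarantees that CP is conserved.

For the Two-Higgs-Doublet model (2HDM), such sets go back to Lavoura, Silva and Botella \cite{LS,BS}, and were developed in \cite{GH,DH}. Grzadkowski, Ogreid and Osland \cite{GOO} expressed them through masses and couplings, and showed that the bosonic sector conserves CP if and only if $\Im J_1=\Im J_2=\Im J_{30}=0$. Three invariants remain in use \cite{KOOR}. The model has only two phases, and two conditions are known to be enough if they are chosen according to the point in parameter space \cite{GH,GK}.

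Less is known for three doublets (3HDM). The existence of a real basis for the potential can be tested through eigenvectors in the adjoint representation \cite{Nishi,PS}. There is also a CP symmetry of order four, CP4, that does not imply a real basis \cite{IS} and has its own test \cite{INST}. Many CP-odd invariants have been constructed \cite{VKLN}, and complete sets are known for special potentials, such as the 15 invariants of the real Weinberg model \cite{OOR}. Recently the multigraded Hilbert series of the general 3HDM and its invariants up to cubic order were obtained \cite{BR}. The lack of a complete set for the general model was pointed out in \cite{GK} for the potential together with its vacuum, and in \cite{S3} for the potential alone. To our knowledge both problems have remained open. We solve both here. As in \cite{GOO}, we consider the bosonic sector only, with tree-level masses and couplings.

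Section~\ref{sec:model} relates the potential to observables. Section~\ref{sec:CP} contains the complete sets, and section~\ref{sec:size} bounds their size and order. The alignment limit and a strategy for testing CP are discussed in sections~\ref{sec:align} and~\ref{sec:strategy}, followed by a summary. The longer proofs are given in three appendices.

\section{The model}\label{sec:model}

We take $N=n+1$ doublets $\Phi_\alpha$, $\alpha=0,\dots,n$, and write $K_{\alpha\beta}=\Phi_\alpha^\dagger\Phi_\beta$. The general potential is
\begin{equation}
V=Y_{\bar\alpha\beta}K_{\alpha\beta}+\tfrac12Z_{\bar\alpha\beta\bar\gamma\delta}K_{\alpha\beta}K_{\gamma\delta},\qquad
Z_{\bar\alpha\beta\bar\gamma\delta}=Z_{\bar\gamma\delta\bar\alpha\beta}=Z_{\bar\beta\alpha\bar\delta\gamma}^* .
\end{equation}
Complex conjugation exchanges barred and unbarred indices. For a neutral vacuum we use a Higgs basis, in which only $\Phi_0$ has a vev. In unitary gauge, $\Phi_0=(0,(v+h)/\sqrt2)^T$ and $\Phi_a=(H_a^+,\phi_a)^T$, $a=1,\dots,n$. With $\kappa=K_{00}-v^2/2$, the stationarity conditions give, up to a constant,
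\begin{align}
V={}&M_{\bar ab}K_{ab}+\tfrac12\lambda\kappa^2+B_{\bar ab}\,\kappa K_{ab}+C_{\bar ab}K_{a0}K_{0b}+\tfrac12Q_{\bar ab\bar cd}K_{ab}K_{cd}\nonumber\\
&+\left[A_a\,\kappa K_{0a}+\tfrac12S_{ab}K_{0a}K_{0b}+T_{\bar abc}K_{ab}K_{0c}+\text{H.c.}\right].\label{eq:V}
\end{align}
Here $M$ is the charged mass-squared matrix, the other coefficients are components of $Z$, and $S$ is symmetric. The remaining basis freedom is $\mathrm U(n)$.

The neutral mass eigenstates, with masses $M_i$, are
\begin{equation}
H_i=\frac1v\Big[e_ih+\frac1{\sqrt2}\big(f_{ia}\phi_a+f_{ia}^*\phi_a^*\big)\Big],\qquad i=1,\dots,2n+1.
\end{equation}
The coefficients $e_i$ and $f_{ia}$ are the $H_iVV$ and $H_iH_a^\pm W^\mp$ couplings, normalized as in \cite{GOO}. Let $q_{i\bar ab}$ and $q_{ij\bar ab}$ be the derivatives of $V$ in the vacuum that give the $H_iH_a^-H_b^+$ and $H_iH_jH_a^-H_b^+$ vertices. The neutral mass terms of (\ref{eq:V}) are
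\[
\tfrac12\lambda v^2h^2+\big(M+\tfrac12v^2C\big)_{\bar ab}\phi_a^*\phi_b+v^2\big[\tfrac1{\sqrt2}A_ah\phi_a+\tfrac14S_{ab}\phi_a\phi_b+\text{H.c.}\big].
\]
We compare these with $\frac12\sum_iM_i^2H_i^2$, and use $\partial_h=\sum_ie_i\partial_i/v$ and $\partial_{\phi_a}=\sum_if_{ia}\partial_i/(\sqrt2v)$ for the vertices. This gives
\begin{gather}
A_a=\frac1{v^4}\sum_iM_i^2e_if_{ia},\quad
S_{ab}=\frac1{v^4}\sum_iM_i^2f_{ia}f_{ib},\quad
C_{\bar ab}=\frac1{v^4}\sum_iM_i^2f_{ia}^*f_{ib}-\frac{2M_{\bar ab}}{v^2},\nonumber\\
B_{\bar ab}=\frac1{v^2}\sum_ie_iq_{i\bar ab},\quad
T_{\bar abc}=\frac1{v^2}\sum_if_{ic}q_{i\bar ab},\quad
Q_{\bar ab\bar cd}=\frac1{2v^2}\sum_{i,j}f_{ic}^*f_{jd}q_{ij\bar ab}.\label{eq:dict}
\end{gather}
Related parametrizations are found in \cite{GKan,BHRS}. By (\ref{eq:dict}), any invariant made of these tensors is a polynomial in masses and couplings.

\section{CP violation}\label{sec:CP}

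\subsection{Conditions for CP violation}

CP is \emph{conserved} if some transformation $\Phi_\alpha\to U_{\alpha\beta}\Phi_\beta^*$, with $U$ unitary, preserves both the potential and the vacuum. It is \emph{explicitly conserved} if one preserves the potential. The order of the transformation is not restricted.

Let $g$ stand for all the coefficients in (\ref{eq:V}). CP conservation means that $g^*$ is obtained from $g$ by a $\mathrm U(n)$ rotation. A CP-odd invariant, one with $I(g^*)=-I(g)$, must then vanish. Thus only sufficiency has to be proved for the sets below.

By a \emph{frame} we mean a Hermitian matrix $X_{\bar ab}(g)$ that is polynomial in $g$, transforms like $M$, and satisfies $X(g^*)=X(g)^*$. If its eigenvalues are distinct, diagonalizing it fixes the basis up to rephasings. This reduction is familiar, and is used for instance in \cite{BR}.

The rephasing $\Phi_a\to e^{i\theta_a}\Phi_a$ multiplies each coupling by $e^{i\theta\cdot w}$. Its \emph{weight} $w\in\mathbb Z^n$ receives a unit vector $\eps_a$ for each unbarred index $a$, and $-\eps_a$ for each barred one. Couplings of weight zero are real, by hermiticity. We call the others \emph{phase-sensitive}, and keep one from each conjugate pair. A \emph{circuit} is a minimal set of these with linearly dependent weights. Its relation $\sum_jk_jw_j=0$, with coprime integers $k_j$, defines the \emph{circuit monomial} $\mu=\prod_jg_j^{k_j}$. A negative power is understood as a power of the conjugate.

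\medskip\noindent\textbf{Lemma.} \emph{If all circuit monomials are real in some basis, a rephasing makes all couplings real. Conversely, if CP is conserved, they are all real in the eigenbasis of any frame with distinct eigenvalues.}

\medskip\noindent\emph{Proof.} Consider the non-zero phase-sensitive couplings. Let $L$ be the lattice spanned by their weights, $\Lambda$ the lattice of integer relations among the weights, and $\Lambda_c$ the sublattice generated by circuits.

Choose a maximal independent subset of the weights, spanning a sublattice of index $d$ in $L$. For any other weight $w_j$, the vector $dw_j$ is an integer combination of the chosen ones, and this relation is an integer multiple of a circuit. For $k\in\Lambda$, subtracting multiples of these relations from $dk$ leaves a relation among the chosen weights, which must be zero. Hence $d\Lambda\subset\Lambda_c$. For any prime $p$ the chosen weights can be taken to form a basis of $L/pL$, and then $p$ does not divide $d$. Therefore $\Lambda=\Lambda_c$.

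If the circuit monomials are real, $w_j\mapsto\arg g_j$ thus defines a homomorphism $L\to\mathbb R/\pi\mathbb Z$. Choose $\theta$ such that $\theta\cdot w$ cancels it on a basis of $L$. This rephasing makes every $g_j$ real.

Conversely, a rotation taking $g$ to $g^*$ takes the real diagonal matrix $X$ to itself. It is therefore a rephasing, and $\mu=\mu^*$. \hfill$\square$

\medskip
To obtain polynomial invariants, let $\xi_a$ be the eigenvalues of $X$ and $\Delta=\prod_{a<b}(\xi_a-\xi_b)$. Evaluate $\mu$ in the eigenbasis, let $r$ be its number of unbarred indices, and let $\mu^\pi$ follow from it by the relabelling $a\to\pi(a)$. We define
\begin{equation}\label{eq:J}
J[X;\mu,m]=\Delta^{2r}\sum_{\pi\in S_n}\xi_{\pi(1)}^{m_1}\cdots\xi_{\pi(n)}^{m_n}\,\Im\mu^\pi,\qquad 0\le m_a\le n-1.
\end{equation}
Each label occurs in $\mu$ equally often with and without a bar. So $\mu$ is a full contraction of tensors with $r$ spectral projectors $P_a$ of $X$. Now $\Delta P_a$ is polynomial in $X$ and the $\xi$'s, and (\ref{eq:J}) is symmetric in the $\xi$'s. Hence $J$ is a polynomial CP-odd invariant of $g$, which vanishes when $\Delta=0$. For $\Delta\ne0$ the Vandermonde matrix $\xi_a^{m}$ is invertible, so the $J[X;\mu,m]$ vanish for all $m$ exactly when all $\mu^\pi$ are real.

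\subsection{Two doublets}

For $n=1$ the circuit monomials are $AT^*$, $A^2S^*$ and $T^2S^*$. Let $e=(e_i)$, $f=(f_{i1})$, $q=(q_{i\bar11})$ and $\mathcal M=\diag(M_i^2)$. The invariants of \cite{GOO} are
\begin{equation}
\Im J_1=\frac{\det(e,\mathcal Me,q)}{v^5},\quad
\Im J_2=\frac{2\det(e,\mathcal Me,\mathcal M^2e)}{v^9},\quad
\Im J_{30}=\frac{\det(e,q,\mathcal Mq)}{v^5}.
\end{equation}
With the sign conventions of \cite{GOO}, a proper rotation of the neutral fields gives $e=v(1,0,0)$ and $f=v(0,1,-i)$. Writing out the components, one finds for real vectors $u$ and $u'$
\begin{align*}
\Im[(f\cdot u)(f\cdot u')^*]&=v\det(e,u,u'),\\
\Im[(f\cdot u)^2(f\cdot\mathcal Mf)^*]&=2v^3\det(e,u,\mathcal Mu)-2v\,(e\cdot u)\det(e,u,\mathcal Me).
\end{align*}
Together with (\ref{eq:dict}), these imply
\begin{equation}
\Im(AT^*)=\Im J_1,\quad\Im(A^2S^*)=\Im J_2,\quad\Im(T^2S^*)=2\Im J_{30}+2B\Im J_1.
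\end{equation}
If $\Im J_1=0$, we may write $A=ae^{i\theta}$ and $T=te^{i\theta}$ with $a,t$ real. Then
\[
\Im J_2=a^2\Im(e^{2i\theta}S^*),\qquad \Im J_{30}=\tfrac12t^2\Im(e^{2i\theta}S^*).
\]
These two quantities cannot have opposite signs, so their sum vanishes only if both do.

\result{1}{The 2HDM conserves CP if and only if $\Im J_1=0$ and $\Im J_2+\Im J_{30}=0$.}

\subsection{Three doublets}

For $n=2$, put $\rho_0=\eps_1-\eps_2$, $\rho_1=\eps_2$ and $\rho_2=-\eps_1$, so that $\rho_0+\rho_1+\rho_2=0$. When $M$ is diagonal there are 18 phase-sensitive couplings:
\begin{equation}\label{eq:xyz}
\begin{array}{lll}
x_0\in\{B_{\bar21},\,C_{\bar21},\,Q_{\bar11\bar21},\,Q_{\bar22\bar21}\},\quad&y_0=Q_{\bar21\bar21},\quad&z_0=S_{12},\\[2pt]
x_1\in\{A_2,\,T_{\bar222},\,T_{\bar112},\,T_{\bar121}\},&y_1=S_{22},&z_1=T_{\bar211}^*,\\[2pt]
x_2\in\{A_1^*,\,T_{\bar111}^*,\,T_{\bar221}^*,\,T_{\bar212}^*\},&y_2=S_{11}^*,&z_2=T_{\bar122}^*.
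\end{array}
\end{equation}
For $(i,j,k)$ a cyclic permutation of $(0,1,2)$, the weights of $x_i$, $y_i$ and $z_i$ are $\rho_i$, $2\rho_i$ and $\rho_j-\rho_k$. They lie on six lines, which carry $5,5,5,1,1,1$ couplings. A circuit is either a pair on one line (30 choices) or a triple on three different lines (396 choices). The resulting monomials are listed in table~\ref{tab}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll|r}
\hline
\multicolumn{4}{c|}{Monomials}&Number\\\hline
$x_ix_i'^*$&$x_i^2y_i^*$&&&30\\
$x_0x_1x_2$&$x_i^2x_j^2y_k$&$x_i^2y_jy_k$&$y_0y_1y_2$&125\\
$z_ix_j^*x_k$&$z_i^2y_j^*x_k^2$&$z_i^2x_j^{*2}y_k$&$z_i^2y_j^*y_k$&75\\
$z_i^*x_ix_j^2$&$z_i^*x_iy_j$&$z_i^{*2}y_ix_j^4$&$z_i^{*2}y_iy_j^2$&75\\
$z_ix_ix_k^2$&$z_ix_iy_k$&$z_i^2y_ix_k^4$&$z_i^2y_iy_k^2$&75\\
$z_jz_k^*x_i^3$&$z_iz_j^2x_i^3$&$z_iz_k^2x_i^{*3}$&&36\\
$z_j^2z_k^{*2}y_i^3$&$z_i^2z_j^4y_i^3$&$z_i^2z_k^4y_i^{*3}$&$z_0z_1z_2$&10\\\hline
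\end{tabular}
\caption{The 426 circuit monomials of the 3HDM. Here $(i,j,k)$ is cyclic, and $x_i$, $x_i'$ are different members of the same set in (\ref{eq:xyz}).}\label{tab}
\end{table}

If the two charged masses differ, the Lemma with $X=M$ settles the question. If they coincide, other frames must take over, and the difficulty is to find a finite list that leaves no case out. Define the five vectors
\begin{equation}
u^{(1)}_d=A_d,\quad u^{(2)}_d=T_{\bar aad},\quad u^{(3)}_d=T_{\bar ada},\quad u^{(4)}_d=S_{bc}T_{\bar dbc}^*,\quad u^{(5)}_d=Q_{\bar ba\bar cd}T_{\bar abc},
\end{equation}
the eleven frames
\begin{equation}\label{eq:frames}
M_{\bar ab},\quad B_{\bar ab},\quad C_{\bar ab},\quad Q_{\bar ab\bar cc},\quad S_{ac}^*S_{bc},\quad T_{\bar acd}T_{\bar bcd}^*,\quad u_a^{(s)*}u_b^{(s)}\quad(s=1,\dots,5),
\end{equation}
and one further invariant,
\begin{equation}
I_3=\Im\big(S_{bc}^*T_{\bar adb}T_{\bar dac}\big).
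\end{equation}

Suppose that $I_3$ and all $J[X;\mu,m]$ vanish, for $X$ in (\ref{eq:frames}) and $\mu$ in table~\ref{tab}. If $M$ has distinct eigenvalues, the Lemma gives a real basis. Otherwise $M\propto\one$ is diagonal in every basis, so the table is still exhaustive, and the Lemma applies to any other frame with distinct eigenvalues. There remains the situation in which all eleven frames are proportional to $\one$. Appendix~\ref{app:A} shows that it consists of two cases:

\medskip\noindent
Case 1: $T=0$. The potential and the vacuum are invariant under CP4.\\
Case 2: $T\ne0$. In a suitable basis the only phase-sensitive couplings left are $z_0,z_1,z_2$, and $I_3=-2\Im(z_0z_1z_2)$. Thus $I_3=0$ gives a real basis.

\result{2}{The general 3HDM conserves CP if and only if $I_3=0$ and $J[X;\mu,m]=0$ for all frames (\ref{eq:frames}) and all monomials of table~\ref{tab}. For unequal charged masses, this says that the monomials are real in the charged mass basis.}

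No monomial can be dropped from the second statement. Indeed, if only the couplings of one circuit are switched on, all other monomials vanish.

\subsection{Explicit versus spontaneous violation}

We now set the vacuum aside, for $N=3$. Given a rank-one projector $P$, choose a basis in which it projects on $\Phi_0$. Read off the tensors of (\ref{eq:V}) with $v=0$, so that $M_{\bar ab}=Y_{\bar ab}$. Each invariant $I$ of Result~2 becomes a polynomial $I(Y,Z,P)$, in which indices $0$ are contracted through $P$ and indices $a$ through $\one-P$.

If $P$ commutes with $Y$, the potential is (\ref{eq:V}) with $v=0$, plus a term $Y_{\bar00}K_{00}$ that respects every CP transformation fixing $P$. The proof of Result~2 is purely algebraic. Hence the vanishing of all $I(Y,Z,P)$ implies a CP symmetry of the potential.

Let $X$ now be a $3\times3$ frame built from $Y$ and $Z$, with eigenvalues $\xi_\alpha$ and projectors $P_\alpha$. Put $\Delta_\alpha=\prod_{\beta\ne\alpha}(\xi_\alpha-\xi_\beta)$. If $I$ has degree $r$ in $P$, define
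\begin{equation}
\mathcal J[X;I,m]=\sum_{\alpha}\xi_\alpha^m\Delta_\alpha^{r+1}I(Y,Z,P_\alpha),\qquad m=0,1,2.
\end{equation}
Since $\Delta_\alpha P_\alpha=\prod_{\beta\ne\alpha}(X-\xi_\beta)$, this is a polynomial CP-odd invariant of $Y$ and $Z$. Only simple eigenvalues contribute. It vanishes for all $m$ exactly when $I(Y,Z,P_\alpha)=0$ for each of them.

To specify the frames, view $Z$ as a Hermitian operator on $\mathbb C^3\otimes\mathbb C^3$, with $\langle\alpha\gamma|Z|\beta\delta\rangle=Z_{\bar\alpha\beta\bar\gamma\delta}$. It is the sum of its parts $Z_+$ and $Z_-$ on symmetric and antisymmetric tensors. Let $Z_+^0$ be the projector on symmetric tensors. Besides the operator product we need a partial trace and a crossed product,
\begin{equation}
(\tr_2W)_{\bar\alpha\beta}=W_{\bar\alpha\beta\bar\gamma\gamma},\qquad
(W\circ W')_{\bar\alpha\beta\bar\gamma\delta}=W_{\bar\alpha\beta\bar\sigma\tau}W'_{\bar\tau\sigma\bar\gamma\delta}.
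\end{equation}
Let $R_{kl}$ be the traceless part of $\tr_2[Z_+(Z_+^k\circ Z_+^l)]$. The frames are
\begin{equation}\label{eq:frames3}
Y,\quad\tr_2Z_-,\quad\tr_2Z_+^k,\quad R_{kl}+R_{kl}^\dagger,\quad(R_{kl}-R_{kl}^\dagger)^2,\qquad0\le k,l\le5.
\end{equation}
Again one further invariant is needed,
\begin{equation}
I_6=\Im\operatorname{Tr}\big[Z_+\,(Z_+\circ Z_+)\,(Z_+\circ Z_+\circ Z_+)\big].
\end{equation}

Suppose that $I_6$ and all the $\mathcal J$ vanish. A Hermitian $3\times3$ matrix not proportional to $\one$ has a simple eigenvalue. If $Y\not\propto\one$ we take $X=Y$, and otherwise any frame with $X\not\propto\one$. The projector of a simple eigenvalue then commutes with $Y$, and we obtain a CP symmetry. If all frames are proportional to $\one$, appendix~\ref{app:B} shows that the potential either has a CP symmetry, or belongs to a family on which $I_6=0$ implies one.

\result{3}{The general 3HDM potential conserves CP explicitly if and only if $I_6=0$ and $\mathcal J[X;I,m]=0$ for all frames (\ref{eq:frames3}) and all invariants $I$ of Result~2.}

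CP is therefore broken spontaneously precisely when the conditions of Result~3 hold and those of Result~2 fail.

\subsection{Any number of doublets}

For distinct charged masses the Lemma applies with $X=M$, for any $N$. Suppose instead that the neutral masses are distinct. For a real polynomial $c$ of degree at most $2n$, put
\begin{equation}\label{eq:Xc}
(X_c)_{\bar ab}=\sum_ic(M_i^2/v^2)f_{ia}^*f_{ib}.
\end{equation}
This is a block of a polynomial in the neutral mass-squared matrix, and hence a frame. The values $c(M_i^2/v^2)$ can be chosen freely, and the vectors $f_i$ span $\mathbb C^n$.

Add $n$ independent $f_i$ one at a time, each with a positive coefficient much smaller than the previous ones. Each step creates a new small eigenvalue and keeps the earlier non-zero ones distinct. So the discriminant $\Delta^2$ of $X_c$ is not identically zero. It has degree $n(n-1)$ in the coefficients of $c$. It is therefore non-zero for some $c$ with all coefficients in $\{0,1,\dots,n(n-1)\}$.

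\result{4}{Let the charged or the neutral masses be distinct. Then the $N$-doublet model conserves CP if and only if $J[X;\mu,m]=0$ for all circuit monomials, with $X=M$ and with $X$ in this finite list of matrices $X_c$.}

\section{Size and order of complete sets}\label{sec:size}

Let $\nu_N$ be the smallest size of a complete set for the potential together with its vacuum. The number of physical phases is $p_N=N^2(N^2-1)/4-(N-1)$. Appendix~\ref{app:C} proves the following bounds.

\result{5}{One has $\nu_N\ge p_N$. In particular $\nu_2=2$. For three doublets, $p_3=16$ but $22\le\nu_3\le40$: almost any 40 real linear combinations of the invariants of Result~2, with the $\mathrm U(2)$-singlet couplings removed, form a complete set.}

We turn to the order in the quartic couplings, for distinct charged masses. A circuit has $s\le N$ members, and its exponents divide minors of size $s-1$ of the matrix of weights. Each weight is a sum of at most two vectors $\eps_\beta-\eps_\alpha$, with $\eps_0=0$. Matrices with such columns are incidence matrices, whose minors are $0$ or $\pm1$. By multilinearity, $|k_j|\le2^{s-1}$. (The same power of two bounds the order of abelian symmetry groups \cite{IKV}.) Thus every circuit monomial has order at most $N2^{N-1}$.

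For a lower bound, keep only the phase-sensitive couplings appearing in
\begin{equation}
\mu=S_{11}\,(A_n^*)^{2^n}\prod_{a=1}^{n-1}\big(T_{\bar a,a+1,a+1}\big)^{2^a}.
\end{equation}
Their weights satisfy the single relation
\[
2\eps_1+\sum_{a=1}^{n-1}2^a(2\eps_{a+1}-\eps_a)-2^n\eps_n=0,
\]
so $\mu$ is the only circuit monomial. It has order $2^N-1$, and CP is violated when $\Im\mu\ne0$. Any other monomial of weight zero is a power of $\mu$ or $\mu^*$, times squared moduli and real couplings. An invariant of lower order therefore takes the same value at $g$ and $g^*$, and vanishes if it is CP-odd. For $N=3$, the same argument applies to $z_1^2z_2^4y_1^3$, which has the highest order in table~\ref{tab}.

\result{6}{For distinct charged masses, CP violation always appears in an invariant of order at most $N2^{N-1}$ in the quartic couplings. There are CP-violating models in which every CP-odd invariant of order below $2^N-1$ vanishes. For $N=3$, order nine is both necessary and sufficient.}

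\section{The alignment limit}\label{sec:align}

In the alignment limit $e_1=v$, so that $f_{1a}=0$ and all other $e_i$ vanish. By (\ref{eq:dict}), $A=0$. For two doublets only $\Im J_{30}$ survives, and CP violation requires the cubic couplings $q_i$, as found in \cite{GOO}.

For three doublets, alignment removes just two of the 18 couplings (\ref{eq:xyz}), and every type of monomial in table~\ref{tab} survives. This includes the one of order nine,
\[
z_1^2z_2^4y_1^3=S_{22}^3\,T_{\bar211}^{*2}\,T_{\bar122}^{*4}.
\]
Four of the surviving monomials involve only masses and gauge couplings:
\begin{equation}\label{eq:gauge}
C_{\bar12}S_{11}S_{12}^*,\qquad C_{\bar12}S_{12}S_{22}^*,\qquad C_{\bar12}^2S_{11}S_{22}^*,\qquad S_{12}^2S_{11}^*S_{22}^*.
\end{equation}

Ginzburg and Krawczyk \cite{GK} asked whether the existence of $N-1$ neutral states with $e_i=q_{i\bar aa}=0$ is sufficient for CP conservation. It is not. For $N=3$ and $A=T=0$, all four non-standard neutral states have this property. Yet CP is violated if the charged masses differ and $\Im(y_0y_1y_2)\ne0$.

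\section{Search strategy}\label{sec:strategy}

For three doublets with unequal charged masses, Result~2 suggests the following sequence. Each monomial involves at most three of the couplings (\ref{eq:xyz}).

\medskip\noindent\textbf{Step 1:} The masses and the gauge couplings $e_i$ and $f_{ia}$ determine $A$, $S$ and $C$. Test the monomials made of these, which in the alignment limit are (\ref{eq:gauge}).

\noindent\textbf{Step 2:} If they are all real, measure the cubic couplings $q_{i\bar ab}$. These give $B$ and $T$, and with them every monomial that does not contain $Q$.

\noindent\textbf{Step 3:} If these too are real, CP violation can only involve $Q_{\bar11\bar21}$, $Q_{\bar22\bar21}$ or $Q_{\bar21\bar21}$, which require quartic vertices. If the remaining monomials are real, the bosonic sector conserves CP.

\section{Summary}

The three-invariant criterion of \cite{GOO} reduces to two fixed invariants, and this number is optimal. We have extended the criterion to the whole parameter space of the 3HDM, both for the potential with its vacuum and for the potential alone. For more doublets it holds when either spectrum is non-degenerate, and the order of the invariants must grow exponentially with $N$.

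The exact value of $\nu_3$ remains open. So do complete sets for $N\ge4$ when both spectra are degenerate, or when the vacuum is left out.

\appendix

\section{Degenerate frames for the potential with its vacuum}\label{app:A}

Assume that all frames (\ref{eq:frames}) are proportional to $\one$. Then $M,B,C\propto\one$. All $u^{(s)}$ vanish, since their frames have rank at most one. In particular $A=0$. The frame $Q_{\bar ab\bar cc}$ gives, in every basis,
\begin{equation}\label{eq:Q}
Q_{\bar11\bar11}=Q_{\bar22\bar22},\qquad Q_{\bar12\bar11}=-Q_{\bar12\bar22}\equiv\ell_6.
\end{equation}
We also write $\ell_5=Q_{\bar12\bar12}$.

\medskip\noindent\textbf{Case 1: $T=0$.} The symmetric matrix $S$ is proportional to a unitary one. By Takagi's factorization there is a basis with $S=s\one$, $s\ge0$. The transformation $(\Phi_0,\Phi_1,\Phi_2)\to(\Phi_0^*,\Phi_2^*,-\Phi_1^*)$ acts as
\[
K_{11}\leftrightarrow K_{22},\qquad K_{12}\to-K_{12},\qquad K_{01}\to K_{20},\qquad K_{02}\to-K_{10}.
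\]
By (\ref{eq:Q}) it preserves every term of (\ref{eq:V}), and it preserves the vacuum. This is the CP4 model of \cite{IS}.

\medskip\noindent\textbf{Case 2: $T\ne0$.} From $u^{(2)}=u^{(3)}=0$, the tensor $T$ has four independent components,
\[
t_0=T_{\bar211},\quad t_1=T_{\bar111}=-T_{\bar212}=-T_{\bar221},\quad t_2=T_{\bar222}=-T_{\bar112}=-T_{\bar121},\quad t_3=T_{\bar122}.
\]
In the basis with directions $(1,\zeta)$ and $(-\zeta^*,1)$, the component $t_0$ becomes
\begin{equation}\label{eq:t0}
\frac{t_0-3\zeta t_1+3\zeta^2t_2-\zeta^3t_3}{(1+|\zeta|^2)^{3/2}}.
\end{equation}
Choose a basis that maximizes $|t_0|$. Then $t_0\ne0$ and $t_1=0$. The frame $T_{\bar acd}T_{\bar bcd}^*$ is proportional to $\one$ only if
\[
t_3t_2^*=0,\qquad |t_0|^2=|t_2|^2+|t_3|^2.
\]
If $t_3=0$, then $|t_2|=|t_0|$. For a suitable phase of $\zeta$, the modulus of (\ref{eq:t0}) is then $|t_0|(1+3|\zeta|^2)(1+|\zeta|^2)^{-3/2}$, which exceeds $|t_0|$ for small $\zeta$. This contradicts maximality. Hence $t_2=0$ and $|t_3|=|t_0|$.

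The last two vectors are now
\[
u^{(4)}=(S_{22}t_3^*,\;S_{11}t_0^*),\qquad u^{(5)}=(t_0\ell_6+t_3\ell_5^*,\;t_0\ell_5-t_3\ell_6^*).
\]
The second has squared norm $(|t_0|^2+|t_3|^2)(|\ell_5|^2+|\ell_6|^2)$. Their vanishing gives $S_{11}=S_{22}=\ell_5=\ell_6=0$. Only $z_0=S_{12}$, $z_1=t_0^*$ and $z_2=t_3^*$ remain, and $I_3=2\Im(S_{12}^*t_0t_3)$. This completes the proof of Result~2.

\section{Degenerate frames for the potential alone}\label{app:B}

We identify symmetric tensors with symmetric matrices $s$, which transform as $s\to UsU^T$. Then $\tr_2|s\rangle\langle s'|=ss'^\dagger$. With $\omega=e^{2\pi i/3}$ and matrix units $E_{\alpha\beta}$, an orthonormal basis is
\[
d_j=\tfrac1{\sqrt3}\diag(1,\omega^j,\omega^{2j}),\qquad o_\alpha=\tfrac1{\sqrt2}(E_{\beta\gamma}+E_{\gamma\beta}),\qquad\{\alpha,\beta,\gamma\}=\{0,1,2\}.
\]
A subspace $\mathcal E$ with projector $\Pi_{\mathcal E}$ is called \emph{balanced} if $\tr_2\Pi_{\mathcal E}\propto\one$.

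\subsection{Balanced subspaces}

\emph{Up to a change of basis, a balanced subspace of dimension $1$, $2$ or $3$ is, respectively,
\begin{equation}\label{eq:bal}
\langle d_0\rangle,\qquad\langle d_1,d_2\rangle,\qquad\mathcal E(s,t)=\langle sE_{\alpha\alpha}+t\,o_\alpha:\ \alpha=0,1,2\rangle,
\end{equation}
with $(s:t)\in\mathbb{CP}^1$.}

\medskip
These subspaces are balanced, by inspection. In dimension one the claim is Takagi's factorization. For the other two we use the Kempf--Ness theorem in the following form \cite[ch.~8]{MFK}. For a linear action of $\mathrm{SL}(3,\mathbb C)$ on a smooth projective variety, the zeros of the $\mathrm{SU}(3)$ moment map are semistable, and their $\mathrm{SU}(3)$ orbits correspond bijectively to the points of the invariant-theory quotient.

On the Grassmannian $\mathrm{Gr}(k,6)$, in its Pl\"ucker embedding, the moment map is proportional to the traceless part of $\tr_2\Pi_{\mathcal E}$. The quotient is an irreducible projective variety. If some point has a finite stabilizer, its dimension is at most $k(6-k)-8$. We regard the subspaces as linear systems of conics (see \cite{Wall} for the classification of nets).

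For $k=2$, the pencil $\langle x^2-y^2,y^2-z^2\rangle$ has four base points in general position, and so a finite stabilizer. The quotient is a point, and all balanced pencils are equivalent.

For $k=3$, the net $\langle x^2+2\tau yz,\,y^2+2\tau zx,\,z^2+2\tau xy\rangle$ has Jacobian proportional to
\[
(1+2\tau^3)xyz-\tau^2(x^3+y^3+z^3).
\]
For generic $\tau$ this is a smooth cubic, so the stabilizer is finite and the quotient has dimension at most one. The family $\mathcal E(s,t)$ defines a morphism from $\mathbb{CP}^1$ to the quotient. It is not constant, because $\mathcal E(1,0)$ contains matrices of rank one and $\mathcal E(0,1)$ does not. Hence it is onto, which proves the claim.

\subsection{The remaining potentials}

Let all frames (\ref{eq:frames3}) be proportional to $\one$. A traceless anti-Hermitian $3\times3$ matrix whose square is proportional to $\one$ vanishes, so all $R_{kl}=0$.

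For an operator $G$ on the antisymmetric tensors, or on $\langle o_0,o_1,o_2\rangle$, one has $\tr_2G=(\tr G\,\one-G^T)/2$ in the natural basis. Thus $Z_-$ is a multiple of the antisymmetric projector. Both $Y$ and $Z_-$ then respect every CP transformation, and only $Z_+$ matters.

Every function $F(Z_+)$ on the six-dimensional symmetric space is a polynomial of degree at most five, so $\tr_2F(Z_+)\propto\one$. In particular, all sums of eigenspaces are balanced. Either some sum of eigenspaces has dimension two, or the multiplicities are $(6)$, $(1,5)$ or $(3,3)$.

We shall use that $W\circ W'$ corresponds to the composition of the maps $X\mapsto\tr_2[W(\one\otimes X)]$.

\medskip\noindent\textbf{Case 1: multiplicities $(6)$ or $(1,5)$.} By (\ref{eq:bal}), $Z_+$ is real in some basis.

\medskip\noindent\textbf{Case 2: a sum of eigenspaces $\mathcal E$ has dimension two.} Take $\mathcal E=\langle d_1,d_2\rangle$. Then $\Pi_{\mathcal E}=D-|d_0\rangle\langle d_0|$, where $D$ projects on diagonal matrices. The associated map is $X\mapsto\diag X-X^T/3$, and its square is $X\mapsto\diag X/3+X/9$. So
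\[
\Pi_{\mathcal E}\circ\Pi_{\mathcal E}=D/3+\sigma/9,
\]
where $\sigma$ swaps the two tensor factors. Since $R_{kl}=0$ and $Z_+\sigma=Z_+$, we obtain $\tr_2(Z_+D)\propto\one$. Subtracting $\tr_2(Z_+\Pi_{\mathcal E})\propto\one$ gives $(Z_+d_0)d_0^\dagger\propto\one$. Hence $d_0$ is an eigenvector of $Z_+$.

It follows that $\mathcal E$ and $\langle o_0,o_1,o_2\rangle$ are both sums of eigenvectors of $Z_+$, and we need the two blocks. The partial trace of the block on $\mathcal E$ is proportional to $\one$. As $d_1d_2^\dagger$ and $d_2d_1^\dagger$ are traceless and independent, this block is diagonal in the basis $d_1,d_2$. The partial trace of the block on $\langle o_0,o_1,o_2\rangle$ is then also proportional to $\one$, so that block is a multiple of the identity.

Complex conjugation combined with $\Phi_1\leftrightarrow\Phi_2$ fixes each $d_j$ and preserves $\langle o_0,o_1,o_2\rangle$. It is therefore a CP symmetry. This is the $A_4$-symmetric potential.

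\medskip\noindent\textbf{Case 3: multiplicities $(3,3)$.} The vectors $E_{\alpha\alpha}$ and $o_\alpha$ identify the symmetric tensors with $\mathbb C^3\otimes\mathbb C^2$. By (\ref{eq:bal}), $Z_+=\one_3\otimes H$ with $H$ Hermitian. This is the $\Delta(54)$-symmetric potential, whose CP properties were studied in \cite{FT,VKLN}. We derive what we need directly.

Consider four mutually unbiased bases of $\mathbb C^3$. They are the standard one, labelled $m=3$, and for $m=0,1,2$ the bases
\[
\psi_{mk}=\tfrac1{\sqrt3}(1,\omega^k,\omega^{m-k}),\qquad k=0,1,2.
\]
Let $D_m=\sum_k|\psi_{mk}\psi_{mk}\rangle\langle\psi_{mk}\psi_{mk}|$. Then $D_3$ projects on $\mathcal E(1,0)$, and the others project on $\mathcal E(1,\sqrt2\omega^m)$. Thus $D_m=\one_3\otimes(1+\vec n_m\cdot\vec\sigma)/2$, where $\vec\sigma$ are the Pauli matrices and the unit vectors $\vec n_m$ form a regular tetrahedron. Consequently $Z_+=\sum_mc_mD_m$ with real $c_m$.

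The map associated with $D_m$ keeps the diagonal part of $X$ in basis $m$. Therefore $D_m\circ D_m=D_m$, and $D_l\circ D_m=\one/3$ for $l\ne m$. The second and third crossed powers of $Z_+$ are $\sum c_m^2D_m$ and $\sum c_m^3D_m$, up to real multiples of $\one$ that do not contribute to $I_6$. Using
\[
\Im\operatorname{Tr}(D_lD_mD_n)=\tfrac34\,\vec n_l\cdot(\vec n_m\times\vec n_n)=\pm\tfrac1{\sqrt3}\sum_p\epsilon_{plmn},
\]
with one overall sign, we find
\begin{equation}
I_6=\pm\frac1{\sqrt3}\prod_{l<m}(c_l-c_m).
\end{equation}
If $I_6=0$, two of the $c_m$ coincide. The matrix $\diag(1,1,\omega)$ permutes the bases $0,1,2$ cyclically. The Fourier matrix $\omega^{\alpha\beta}/\sqrt3$ exchanges $0\leftrightarrow3$ and $1\leftrightarrow2$. We can therefore arrange $c_1=c_2$. Complex conjugation exchanges $D_1$ with $D_2$ and fixes $D_0$ and $D_3$, so $Z_+$ is then real. This completes the proof of Result~3.

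\section{Bounds on the number of invariants}\label{app:C}

For the lower bounds we start from
\[
V_0=\sum_aM_{\bar aa}K_{aa}+\tfrac12\lambda\Big(\kappa+\sum_aK_{aa}\Big)^2,
\]
with $\lambda>0$ and distinct positive $M_{\bar aa}$. We add phase-sensitive quartic couplings of small size $\delta$. The potential stays bounded from below, with the same global minimum. The bounds thus hold even if only such models are admitted.

\subsection{The bound $\nu_N\ge p_N$}

There are $N^2(N^2-1)/4$ phase-sensitive quartic couplings. Set all $A_a=\delta$, and let the other $p_N$ equal $i\delta u$, with $u$ on the unit sphere $S^{p_N-1}$. A rotation taking $g$ to $g^*$ must be diagonal because of $M$, and trivial because of $A$. So all these models violate CP.

Conjugation acts as $u\to-u$. By the Borsuk--Ulam theorem, any $p_N-1$ CP-odd invariants have a common zero on the sphere, and cannot be complete. With Result~1 this gives $\nu_2=2$.

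\subsection{The bound $\nu_3\ge22$}

Identify $\mathbb R^4$ with the quaternions. For unit quaternions $p,p'$ and pure imaginary quaternions $u,u'$, give the two quadruples in (\ref{eq:xyz}) the values
\[
\Re x_1=\delta p,\qquad\Im x_1=\delta\,pu,\qquad\Re x_2=\delta p',\qquad\Im x_2=\delta\,p'u'.
\]
Let the other ten couplings be $i\delta u''$, with $u''\in\mathbb R^{10}$ and $(u,u',u'')\in S^{15}$.

All these models violate CP. Indeed, $pu$ is orthogonal to $p$, so reality of the monomials $x_1x_1'^*$ forces $u=0$, and likewise $u'=0$. A rephasing taking $g$ to $g^*$ is then trivial, which would force $u''=0$.

The basis change $\Phi_2\to-\Phi_2$ reverses $p$, $x_0$, $z_0$ and $z_1$. The change $\Phi_1\to-\Phi_1$ reverses $p'$, $x_0$, $z_0$ and $z_2$. Conjugation reverses $(u,u',u'')$. Dividing by these three operations gives the projective bundle of
\[
\mathbb R^9\oplus L_a\oplus L_b\oplus5\,(L_a\otimes L_b)\qquad\text{over}\qquad\mathbb{RP}^3\times\mathbb{RP}^3,
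\]
where $L_a$ and $L_b$ are the tautological line bundles of the two factors. A CP-odd invariant is a section of the tautological line bundle of this projective bundle.

Let $a$, $b$ and $t$ be the first Stiefel--Whitney classes of these three line bundles. If $k$ sections have no common zero, then $t^k=0$. By the projective bundle theorem \cite{Hus}, the mod~2 cohomology is free over $\mathbb Z_2[a,b]/(a^4,b^4)$, with basis $1,t,\dots,t^{15}$ and the relation
\[
t^9(t+a)(t+b)(t+a+b)^5=0.
\]
Since $(t+a+b)^4=t^4$, this reads
\[
t^{16}=Pt^{14}+Rt^{13},\qquad P=a^2+ab+b^2,\qquad R=ab(a+b).
\]
The coefficient $c_m$ of $t^{15}$ in $t^{15+m}$ obeys $c_m=Pc_{m-2}+Rc_{m-3}$, with $c_0=1$ and $c_{-1}=c_{-2}=0$. For $m=1,\dots,6$ its values are
\[
0,\quad P,\quad R,\quad P^2,\quad0,\quad P^3+R^2=a^3b^3\ne0.
\]
So $t^{21}\ne0$, and at least 22 invariants are needed.

\subsection{The bound $\nu_3\le40$}

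We use a dimension count familiar from the theory of separating invariants \cite{Duf}. Six real parameters in (\ref{eq:V}) are $\mathrm U(2)$ singlets: $\lambda$, the traces of $M$, $B$ and $C$, and two parts of $Q$. The corresponding terms respect every CP transformation that fixes the vacuum, so we may remove them before evaluating the invariants.

There remain 43 real parameters, on which the generic $\mathrm U(2)$ orbit has dimension four. The $\ell$ invariants of Result~2 therefore map them onto a semialgebraic set $\Sigma\subset\mathbb R^\ell$ of dimension at most 39.

Consider the pairs $(s,F)$ with $s\in\Sigma\setminus\{0\}$, $F$ a real $40\times\ell$ matrix, and $Fs=0$. They form a set of dimension at most $39+40(\ell-1)<40\ell$. For all $F$ outside a set of measure zero, $Fs=0$ with $s\in\Sigma$ thus implies $s=0$. The 40 combinations defined by such an $F$ are complete.

\end{document}
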